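\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fF}{\overline{\mathfrak F}}
\newcommand{\fS}{\overline{\mathfrak S}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\indic}[1]{\mathds{1}_{#1}}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Concave waning of immunity]{Global stability of the endemic equilibrium in epidemic models with concave waning of immunity}
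\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the large population limit of the epidemic model with waning immunity of Forien, Pang, Pardoux and Zotsa-Ngoufack, with constant transmission and recovery rates. After each recovery the susceptibility follows a new random function. We assume that this function is concave, up to a possible final jump at a time with non-increasing density.

We prove that above the harmonic mean threshold the endemic equilibrium is stable and attracts every epidemic of infinite total size. There is no restriction on the rates or on the speed of waning. This establishes the two conjectures of these authors for this class of models. It also gives global convergence in the Kermack--McKendrick reinfection model with constant rates, births and deaths included, for every concave susceptibility. The proof rests on a new inequality: a periodic force of infection always leaves at least as much susceptibility, on average, as a constant one.

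The condition is sharp. A smooth susceptibility function is concave if and only if none of its segments can produce periodic epidemics. For $\min(t^p,1)$, such epidemics exist for some rates if and only if $p>1$.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

A disease against which immunity is temporary can settle at a constant level, or it can return in waves. Kermack and McKendrick \cite{KM32,KM33} proposed a model for such diseases, in which the susceptibility of an individual is a function of the time since recovery. Its equilibria are well understood. Much less is known about whether the solutions approach them.

Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} introduced a stochastic model in which the infectivity and the susceptibility are random functions, drawn afresh at each infection, and derived its large population limit. They showed that the limit has a unique endemic equilibrium when $R_0>\E[1/\gamma_*]$, where $\gamma_*$ is the susceptibility long after an infection. They conjectured that the solutions converge to it \cite[Conjecture 4.1]{FPPZ}, and that it is the only positive bounded solution on the whole time axis \cite[Conjecture 4.2]{FPPZ}. Some condition on the shape of the susceptibility is needed, because an immune period of fixed length can produce periodic solutions \cite{HSD}.

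In this paper we show that, for constant transmission and recovery rates, concavity is the appropriate condition. It means that protection is lost fastest at the beginning, as in linear or exponential waning. The susceptibility function may be random, with a random limit. It may also jump to a final value at a time with non-increasing density, which allows for sudden loss of immunity and for births and deaths. We prove both conjectures for all such laws and all values of the rates (Theorems~\ref{thm:main} and~\ref{thm:entire}). Conversely, every smooth non-concave susceptibility function has a segment which produces periodic epidemics (Theorem~\ref{thm:periodic}). We also find that, when $\gamma_*$ is random, an epidemic can die out after its first wave although $R_0>\E[1/\gamma_*]$. We do not treat general laws of the infectious period.

The method is as follows. Since the recovery rate is constant, individuals recover at a total rate proportional to the force of infection $F$. We regard $F$ as an arbitrary input, and study the normalized susceptibility $S[F]$ of the recovered population. Every constant input gives $S[F]=1$. Along a solution, $S[F]-1$ is proportional to $(\log F)'$, so its time average is zero. We prove that it has a strictly positive average for every non-constant periodic input (Theorem~\ref{thm:ineq}). To do so we write this average as a sum over cohorts of recovered individuals, using the adjoint equation, and estimate each cohort separately. The inequality does not involve the equilibrium or the rates, and it is linear in the law of the susceptibility. This is why no smallness condition appears and why random functions can be handled. Convergence then follows by closing up long pieces of a trajectory into periodic inputs. Proving an input-output inequality with a storage function is an idea from control theory \cite{Willems}, and closing up recurrent trajectories is a standard device in dynamics. The passage through solutions on the whole axis was proposed in \cite{FPPZ}.

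The closest earlier work is that of Thieme and Yang \cite{TY}, for a deterministic susceptibility function. They proved uniform persistence, gave sufficient conditions for local and for global stability, and showed that a step function can make the equilibrium unstable. Inaba \cite{Inaba01,Inaba16} studied the thresholds and equilibria of the Kermack--McKendrick model. Magal and Ruan \cite{MR} found a Hopf bifurcation in the related influenza model of Pease \cite{Pease}. For immunity lost in a single step, see Stech and Williams \cite{SW} and the survey \cite{Nakata}. El Khalifi and Britton \cite{KB} studied linear and exponential waning, for which they quote local stability from \cite{TY}. For random functions, Gu\'erin and Zotsa-Ngoufack \cite{GZ} proved local stability under a hypothesis on the roots of a characteristic equation, and Zotsa Ngoufack \cite{Z26} studied extinction and persistence under pulse vaccination. To our knowledge, global convergence for all concave functions and all rates was not known even in the deterministic case.

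\subsection*{Organization of the paper}
Section~\ref{sec:model} describes the model and its limit. The results are stated in Section~\ref{sec:results}, and applied to the Kermack--McKendrick equations in Section~\ref{sec:pde}. Section~\ref{sec:ineq} proves the inequality for periodic inputs, and Section~\ref{sec:proofs} contains the remaining proofs.

\subsection*{Notation}
A \emph{profile} is a non-decreasing right-continuous function $g:\R_+\to[0,1]$. We write $g(\infty)$ for its limit, $g(da)$ for its Stieltjes measure on $(0,\infty)$, and $G(a)=\int_0^ag$. For the profile denoted by $\varphi$ we write $\Phi(a)=\int_0^a\varphi$. Derivatives of Lipschitz functions are understood almost everywhere, and $1/0=\infty$.

\section{Model description}\label{sec:model}

\subsection{Definition of the model}
The population consists of $N$ individuals. Upon each infection, an individual receives an independent copy of a pair $(\lambda,\gamma)$ of random functions. They give its infectivity and susceptibility in terms of the time since that infection. An individual is infected at a rate equal to its susceptibility times the average infectivity of the population.

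\begin{assumption}\label{as:model}
Let $\beta,\mu>0$ and $R_0=\beta/\mu$.
\begin{enumerate}
\item We have $\lambda(t)=\beta\indic{t<\eta}$ and $\gamma(t)=g(t-\eta)\indic{t\ge\eta}$, where $\eta$ is exponential with rate $\mu$ and $g$ is a random profile independent of $\eta$. We set $\gamma_*=g(\infty)$.
\item The time $t_*=\inf\{a:g(a)\ge\gamma_*/2\}$ has finite mean.
\item At time $0$ the individuals are independent. With probability $\bar I(0)>0$ an individual is infected and carries a copy of $(\lambda,\gamma)$. Otherwise its infectivity is zero and its susceptibility is a random profile $g_0$, with $g_0(\infty)>0$ a.s.
\end{enumerate}
\end{assumption}

Condition (ii) corresponds to \cite[Assumption 4.2]{FPPZ}. The initial condition is described by the measure $\pi_0$, equal to $1-\bar I(0)$ times the law of $g_0$. The conjectures of \cite{FPPZ} concern $g_0\equiv1$. Our structural hypothesis is the following.

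\begin{assumption}\label{as:concave}
The profile $g$ has the form
\begin{equation}\label{eq:gzeta}
g(a)=\varphi(a)\indic{a<\zeta}+c\,\indic{a\ge\zeta}.
\end{equation}
Here $\varphi$ is a random continuous concave profile, $c\in[\varphi(\infty),1]$ is random, and $\zeta\in[0,\infty]$ is a random time whose conditional distribution function given $(\varphi,c)$ is concave on $\R_+$.
\end{assumption}

Thus $\zeta$ has a non-increasing conditional density on $(0,\infty)$, and may have atoms at $0$ and $\infty$. Such a law is a mixture of $\delta_0$, $\delta_\infty$ and uniform laws on intervals $(0,L)$.

\begin{remark}
With $\zeta=\infty$, $g$ is an arbitrary random continuous concave profile. Examples are $\gamma_*\min(a/T,1)$ and $\gamma_*(1-e^{-a/T})$, for any joint law of $(\gamma_*,T)$ with $\E[T]<\infty$. With $\varphi=0$ and $c=1$ we obtain the SIRS model whose immune period has a non-increasing density, and with $\zeta=0$ and $c=1$ the SIS model. Births and deaths are discussed in Section~\ref{sec:pde}.
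\end{remark}

\subsection{The large population limit}
Let $\gamma_0$ be the susceptibility function of a typical individual at time $0$. By \cite[Theorems 3.1 and 3.2]{FPPZ}, as $N\to\infty$ the average susceptibility and infectivity converge in probability, in the Skorohod space, to the unique non-negative c\`adl\`ag solution of
\begin{equation}\label{eq:limit}
\left\{
\begin{aligned}
\fS(t)&=\E\Big[\gamma_0(t)e^{-\int_0^t\gamma_0(r)\fF(r)dr}\Big]+\int_0^t\E\Big[\gamma(t-s)e^{-\int_s^t\gamma(r-s)\fF(r)dr}\Big]\fS(s)\fF(s)\,ds,\\
\fF(t)&=\beta\bar I(0)e^{-\mu t}+\beta\int_0^te^{-\mu(t-s)}\fS(s)\fF(s)\,ds .
\end{aligned}\right.
\end{equation}
The infected proportion converges to $\bar I=\fF/\beta$. By \cite[Lemma 3.1]{FPPZ}, the right side of the first equation becomes $1$ if the factors $\gamma_0(t)$ and $\gamma(t-s)$ in front of the exponentials are deleted. In particular,
\begin{equation}\label{eq:ode}
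0\le\fS\le1,\qquad 0<\fF\le\beta,\qquad \fF'=\mu\fF\,(R_0\fS-1).
\end{equation}

We rewrite \eqref{eq:limit} in terms of recovery times. For a locally bounded measurable $F:\R\to\R_+$ and a profile $g$, let $V_g(s,t)=\exp(-\int_s^tg(r-s)F(r)\,dr)$ and
\[
M_g[F](t)=\int_{-\infty}^tF(s)V_g(s,t)\,ds,\qquad S_g[F](t)=\int_{-\infty}^tg(t-s)F(s)V_g(s,t)\,ds .
\]
Let $M[F]=\E\,M_g[F]$ and $S[F]=\E\,S_g[F]$. We extend $\fF$ by zero to negative times. Recoveries occur at rate $\mu\bar I=\fF/R_0$. Conditioning on the recovery time in \eqref{eq:limit} and in the conservation identity therefore gives, for $t\ge0$,
\begin{gather}
R_0\fS=R_0s_0+S[\fF],\label{eq:S}\\
\fF/\mu+M[\fF]=R_0(1-m_0),\label{eq:M}
\end{gather}
where
\[
m_0(t)=\int e^{-\int_0^tg_0\fF}\,\pi_0(dg_0),\qquad s_0(t)=\int g_0(t)\,e^{-\int_0^tg_0\fF}\,\pi_0(dg_0)\le m_0(t).
\]
Equation \eqref{eq:M} is a closed Volterra equation for $\fF$. On functions with values in $[0,\beta]$, both $M[\fF](t)$ and $m_0(t)$ are Lipschitz in $\fF$ for the $L^1(0,t)$ norm, with constant $1+\beta t$. By Gronwall's lemma, \eqref{eq:M} determines $\fF$. For the same reason $\fF$ depends continuously, on bounded time intervals, on $\pi_0$ in total variation and on $g$ in the locally uniform topology.

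\section{The endemic equilibrium}\label{sec:results}

Suppose that $R_0>\E[1/\gamma_*]$. An \emph{entire solution} is a continuous function $F:\R\to(0,\infty)$ such that
\begin{equation}\label{eq:entire}
F(t)/\mu+M[F](t)=R_0,\qquad t\in\R .
\end{equation}
Under Assumption~\ref{as:model}, the system of \cite[Conjecture 4.2]{FPPZ} reduces to this equation. The restriction of an entire solution to $\R_+$ solves \eqref{eq:M} when $\pi_0$ is the image of the measure
\begin{equation}\label{eq:pi}
R_0^{-1}F(-a)V_g(-a,0)\,da\,\P(dg)
\end{equation}
under $(a,g)\mapsto g(a+\cdot)$. A constant $x>0$ is an entire solution if and only if
\[
\frac x\mu+\E\int_0^\infty\exp\Big(-\int_0^sg(r/x)\,dr\Big)ds=R_0 .
\]
The left side is continuous, and increases strictly from $\E[1/\gamma_*]$ to $\infty$. The unique root $\fF_*$ is the endemic equilibrium of \cite{FPPZ}. We denote the corresponding initial condition by $\pi_*$.

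\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:model} and~\ref{as:concave} hold.
\begin{enumerate}
\item If $R_0\le\E[1/\gamma_*]$, then $\fF(t)\to0$ as $t\to\infty$.
\item If $R_0>\E[1/\gamma_*]$, then either $\int_0^\infty\fF<\infty$ and $\fF(t)\to0$, or
\begin{equation}\label{eq:conv}
(\fS(t),\fF(t))\to(1/R_0,\fF_*)\quad\text{as }t\to\infty .
\end{equation}
\item If $R_0\gamma_*>1$ and $R_0\,g_0(\infty)\ge1$ a.s., then \eqref{eq:conv} holds. In particular it holds when $\gamma_*$ is deterministic, $g_0\equiv1$ and $R_0>1/\gamma_*$.
\item If $R_0>\E[1/\gamma_*]$, the equilibrium is stable: $\sup_{t\ge0}|\fF(t)-\fF_*|\to0$ as $\pi_0\to\pi_*$ in total variation.
\end{enumerate}
\end{theorem}

Part (i) does not use concavity. With a strict inequality and $g_0\equiv1$, it is contained in \cite[Theorem 4.1]{FPPZ}. Parts (ii)--(iv) are deduced from the next result.

\begin{theorem}\label{thm:entire}
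Under Assumptions~\ref{as:model} and~\ref{as:concave}, if $R_0>\E[1/\gamma_*]$, then the constant $\fF_*$ is the only entire solution.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:entire} are the conclusions of Conjectures 4.1 and 4.2 of \cite{FPPZ}. The conjectures are printed with a requirement that $\gamma$ be close to $\gamma_*$ by a deterministic time, which is part of Assumption 4.3 there. This forces $\eta$ to be bounded, whereas Assumption 4.4 there forces it to be unbounded. We read the conjectures without this requirement.
\end{remark}

The main step is the following inequality, in which $F$ need not solve any equation.

\begin{theorem}\label{thm:ineq}
Let $g$ satisfy Assumption~\ref{as:concave}, with $\E[t_*+1/\gamma_*]<\infty$. Then every continuous $p$-periodic function $F:\R\to(0,\infty)$ satisfies
\[
\frac1p\int_0^pS[F](t)\,dt\ge1 .
\]
Equality holds if and only if $F$ is constant or $g$ is a.s.\ a constant function.
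\end{theorem}

We turn to the necessity of concavity.

\begin{theorem}\label{thm:periodic}
Let $g$ be a deterministic continuous profile which is constant on $[\ell,\infty)$. Suppose that it has an absolutely continuous derivative on $[0,\ell]$, with $g'(0+)<g'(\ell-)$. Then there are $\beta,\mu>0$, with $R_0>1/\gamma_*$, for which \eqref{eq:entire} has a non-constant periodic solution.
\end{theorem}

\begin{coro}
\begin{enumerate}
\item A deterministic profile $\varphi$ of class $C^2$ is concave if and only if, for each of its segments $g=\varphi(\min(a+\cdot\,,b))$, $0\le a<b$, the function $\fF$ converges for all rates and all initial conditions.
\item For $g(a)=\min(a^p,1)$ with $p>0$, the function $\fF$ converges for all rates and all initial conditions if and only if $p\le1$.
\end{enumerate}
\end{coro}

\begin{proof}
The segments of a concave profile are concave, and so is $\min(a^p,1)$ for $p\le1$. Theorem~\ref{thm:main} applies to them. If $\varphi$ is not concave, choose $a<b$ with $\varphi'(a)<\varphi'(b)$. Theorem~\ref{thm:periodic} applies to this segment, and to $\min(a^p,1)$ for $p>1$. The initial condition given by \eqref{eq:pi} then yields a periodic $\fF$.
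\end{proof}

\begin{remark}\label{rem:extinction}
When $\gamma_*$ is random, the first alternative in Theorem~\ref{thm:main}(ii) can occur even for $g_0\equiv1$. Let $g$ equal $\min(\varepsilon a,0.055)$ or the constant $0.1$, each with probability $1/2$. Let $R_0=14.3$. For $\varepsilon>0$ we have $\E[1/\gamma_*]<14.1<R_0$. Put $\tau(t)=\int_0^t\fF$. For every $\varepsilon\ge0$, \eqref{eq:S} gives
\[
R_0\fS\le14.3\,e^{-\tau}+0.0275\,\tau+\tfrac12(1-e^{-\tau/10}),
\]
which is less than $0.99$ when $14\le\tau\le20$. By \eqref{eq:ode}, $\tau+100\fF/\mu$ does not increase while $\tau$ is in this range. For $\varepsilon=0$, \eqref{eq:M} reads
\[
\fF/\beta=1-(1-\bar I(0))e^{-\tau}-\big(\tau/2+5(1-e^{-\tau/10})\big)/14.3 .
\]
The right side is positive for $\tau\le14$ and negative at $\tau=20$. Hence $\tau$ has a limit in $(14,20)$ and $\fF\to0$. At some time $T$ we thus have $\tau(T)>14$ and $\tau(T)+100\fF(T)/\mu<20$. These two inequalities persist for small $\varepsilon>0$, and then $\tau$ never reaches $20$.
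\end{remark}

\section{Relating to the Kermack--McKendrick PDE with births and deaths}\label{sec:pde}

Let $\alpha>0$ be the recovery rate, $\delta\ge0$ the birth and death rate, and $\varphi$ a deterministic profile. With constant rates, the reinfection model of \cite{KM32,KM33} takes the form (see \cite{Inaba01,TY,KB})
\begin{equation}\label{eq:KM}
\left\{
\begin{aligned}
&\bar S'=\delta-(\delta+\beta\bar I)\bar S,\\
&\bar I'=\beta\bar I\Big(\bar S+\int_0^\infty\varphi(a)\bar R(t,a)\,da\Big)-(\alpha+\delta)\bar I,\\
&\partial_t\bar R+\partial_a\bar R=-(\delta+\beta\varphi(a)\bar I)\bar R,\qquad \bar R(t,0)=\alpha\bar I(t).
\end{aligned}\right.
\end{equation}
The initial data are non-negative with total mass $1$, and the last equation is solved along characteristics.

\begin{coro}
Let $\varphi$ be continuous and concave, and let $R_0=\beta/(\alpha+\delta)$. Suppose that $\delta>0$ and $R_0>1$, or that $\delta=0$ and $R_0\varphi(\infty)>1$. Then every solution of \eqref{eq:KM} with $\bar I(0)>0$ converges in $\R^2\times L^1(\R_+)$ to the endemic equilibrium.
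\end{coro}

\begin{proof}
We regard a death followed by a birth as a jump of the susceptibility to $1$. Take $\mu=\alpha+\delta$ and $c=1$. Let $\zeta=0$ with probability $\delta/\mu$, and otherwise let $\zeta$ be exponential with rate $\delta$ (infinite if $\delta=0$). Take $g_0\equiv1$ for the initially susceptible individuals. For those of initial recovery age $a$, let $g_0$ follow $\varphi(a+\cdot)$ and jump to $1$ at rate $\delta$. Assumptions~\ref{as:model} and~\ref{as:concave} hold.

Given the solution of \eqref{eq:limit}, define $\bar R$ from $\bar I$ by the third line of \eqref{eq:KM}. This is the density of the uninfected individuals whose profile is still given by $\varphi$. Put $\bar S=1-\bar I-\int\bar R\,da$. Then \eqref{eq:S} and \eqref{eq:M} give $\fS=\bar S+\int\varphi\bar R\,da$, so \eqref{eq:ode} is the second line of \eqref{eq:KM}. The first line follows by differentiating the definition of $\bar S$. We have thus obtained the solution of \eqref{eq:KM}, which is unique by Gronwall's lemma.

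If $\delta>0$, then $\gamma_*=g_0(\infty)=1$. If $\delta=0$, then $\gamma_*=\varphi(\infty)\le g_0(\infty)$. In both cases Theorem~\ref{thm:main}(iii) gives $\bar I(t)\to\fF_*/\beta$. The convergence of $\bar R(t,\cdot)$, and then of $\bar S(t)$, follows by dominated convergence.
\end{proof}

This covers the continuous models with linear and exponential waning of \cite[Section 4.8]{KB}, for all parameter values with $R_0>1$.

\section{Proofs for the mean susceptibility inequality}\label{sec:ineq}

Throughout this section $\E[t_*+1/\gamma_*]<\infty$, and all profiles denoted by $g$ have a positive limit. For $x>0$ we have $\int_0^\infty e^{-xG}\le t_*+2/(x\gamma_*)$, so that
\begin{equation}\label{eq:int}
\E\int_0^\infty e^{-xG(a)}\,da<\infty .
\end{equation}
Fix $0<f\le\beta$, and let $\cC$ be the set of continuous functions $F:\R\to[f,\beta]$, with the topology of locally uniform convergence. Here $\beta$ serves only as an upper bound and may be arbitrary.

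\subsection{Decomposition into cohorts}
Fix a profile $g$ and $F\in\cC$. For the cohort which recovers at time $0$, define
\[
v(a,r)=e^{-\int_a^rgF},\qquad w(a)=\int_a^\infty g(r)v(a,r)\,dr,\qquad \Lambda=Fw-1 .
\]
Thus $w(a)$ is the expected integral of the susceptibility, from age $a$ to the next infection. Since $\int_a^\infty gF\,v(a,\cdot)=1$,
\begin{equation}\label{eq:w}
1/\beta\le w\le1/f,\qquad|\Lambda|\le\beta/f,\qquad w'=g\Lambda .
\end{equation}
If $\tilde w,\tilde\Lambda$ correspond to another profile $\tilde g$, then $(\tilde w-w)'=gF(\tilde w-w)+(\tilde g-g)\tilde\Lambda$. As $\tilde w-w$ is bounded,
\begin{equation}\label{eq:pert}
\tilde w(a)-w(a)=-\int_a^\infty(\tilde g-g)(r)\,\tilde\Lambda(r)\,v(a,r)\,dr .
\end{equation}
We set
\[
z(a)=-\int_{(a,\infty)}\Lambda(r)v(a,r)\,g(dr),\qquad \omega(u,y)=\frac1y\Big(1+\frac uy\Big)e^{-u/y},
\]
and
\[
\cD_g[F]=-\int_0^\infty\omega\big(G(a),w(a)\big)\,z(a)\Lambda(a)\,da,\qquad \cD[F]=\E\,\cD_g[F].
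\]
The integrand is bounded by $Ce^{-fG(a)/2}$, where $C$ depends only on $f$ and $\beta$. By \eqref{eq:int} and dominated convergence, $\cD$ is finite and continuous on $\cC$.

\begin{lemma}\label{lem:identity}
If $F\in\cC$ is $p$-periodic, then
\[
\int_0^p\big(S[F](t)-1\big)\,dt=\int_0^p\cD[F(s+\cdot)]\,ds .
\]
\end{lemma}

\begin{proof}
It suffices to treat a fixed $g$. Let $W(t,a)$ and $Z(t,a)$ be the values of $w(a)$ and $z(a)$ for the input $F(t-a+\cdot)$. In this proof we write $\Lambda(t,a)=F(t)W(t,a)-1$.

The number $W(t,a)$ is also the value of $w(0)$ for the profile $g(a+\cdot)$ and the input $F(t+\cdot)$. Apply \eqref{eq:pert} to the profiles $g(a+\cdot)$ and $g(a+\varepsilon+\cdot)$. On $(a,\infty)$, the measures $\varepsilon^{-1}(g(r+\varepsilon)-g(r))\,dr$ have mass at most $1$, and converge weakly to $g(dr)$ as $\varepsilon\downarrow0$. The bound on the mass shows that $W$ is Lipschitz in $a$ and that $\tilde\Lambda$ converges uniformly. The weak convergence then shows that the right derivative of $W$ in $a$ is $Z$. By \eqref{eq:w}, $W$ is also Lipschitz in the direction $(1,1)$, with derivative $g\Lambda$. So $W$ is Lipschitz, and almost everywhere
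\[
\partial_aW=Z,\qquad\partial_tW=g\Lambda-Z .
\]

Let $h=G(a)/W$. Using $\partial_ah=(g-hZ)/W$ and $F=(1+\Lambda)/W$, we find
\[
\partial_a\big(e^{-h}\Lambda\big)=\frac{e^{-h}}W\big[(1+h)Z\Lambda+Z-g\Lambda\big]=\omega(G,W)Z\Lambda-\frac{e^{-G/W}}W\,\partial_tW .
\]
For fixed $a$, the last term is the time derivative of a periodic function. Integrating over $a>0$ and $0<t<p$, and using periodicity, we obtain
\[
\int_0^p\Lambda(t,0)\,dt=-\int_0^p\!\!\int_0^\infty\omega(G,W)Z\Lambda\,da\,dt=\int_0^p\cD_g[F(s+\cdot)]\,ds .
\]
Finally, $\int_0^pS_g[F](t)\,dt=\int_0^pF(s)W(s,0)\,ds$ by Fubini's theorem and periodicity.
\end{proof}

\subsection{An inequality for one cohort}
Fix a continuous concave profile $\varphi$, a number $c\in[\varphi(\infty),1]$ and $F\in\cC$. For a profile $g$ and $0<\ell<\infty$, define
\[
k_\ell(a)=-\indic{a\le\ell}\int_a^\ell\Lambda(r)v(a,r)\,dr,\qquad J(g,\ell)=-\int_0^\ell\omega\big(\Phi(a),w(a)\big)\,k_\ell(a)\Lambda(a)\,da .
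\]
Here $v$, $w$ and $\Lambda$ are computed with $g$, but the weight involves $\Phi$.

\begin{lemma}\label{lem:cohort}
Suppose that $g=(1-\theta)\varphi+\theta c$ on $[0,\ell)$ for some $\theta\in[0,1]$, and that $g>0$ on $(0,\ell)$. Then $J(g,\ell)\ge0$, with equality only if $F$ is constant on $[0,\ell]$.
\end{lemma}

\begin{proof}
We construct a storage function $\cL\ge0$ with $\cL(\ell)=0$ and $\cL'\ge\omega(\Phi,w)k_\ell\Lambda$. Extend $g,\varphi,G,\Phi$ by zero to the negative half-line. Write $k=k_\ell$, and put
\[
b(a)=a+k(a),\qquad Y(a)=G(a)+w(a).
\]
Since $k'=gFk+\Lambda$, on $(0,\ell)$ we have
\begin{equation}\label{eq:bY}
b'=F(w+gk),\qquad Y'=Fgw .
\end{equation}

\emph{Step 1: $b(a)<\ell$ and $G(b(a))<Y(a)$ for $0\le a<\ell$.}
Since $-\Lambda<1$, we have $k(a)<\int_a^\ell v(a,r)\,dr\le\ell-a$. This gives the first claim. The second is clear if $k(a)\le0$. If $k(a)>0$, then, as $g$ is non-decreasing and $v\le1$,
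\[
Y(a)-G(b)>\int_a^\ell g(r)\big(v(a,r)-\indic{r<b}\big)\,dr\ge g(b)\int_a^\ell\big(v(a,r)-\indic{r<b}\big)\,dr\ge0 .
\]

\emph{Step 2: the storage function.}
Let $\kappa(r,Y)=\omega(\Phi(r),Y-G(r))$ and
\[
\cL(a)=\int_a^{b(a)}\kappa(r,Y(a))\,(b(a)-r)\,dr .
\]
By Step 1, $\cL$ is well defined. It is non-negative whatever the sign of $k$, and $\cL(\ell)=0$. Fix $a\in(0,\ell)$, and let $w,k,b,Y,\Lambda$ denote the values at $a$. Then
\[
\cL'(a)=-\kappa(a,Y)k+b'\int_a^b\kappa\,dr+Y'\int_a^b(b-r)\,\partial_Y\kappa\,dr .
\]
An integration by parts gives $\int_a^b\kappa\,dr=\kappa(a,Y)k+\int_a^b(b-r)\,\partial_r\kappa\,dr$. Together with \eqref{eq:bY} and $\kappa(a,Y)=\omega(\Phi(a),w)$, this yields
\begin{equation}\label{eq:diss}
\cL'(a)-\omega(\Phi(a),w)\,k\Lambda=F(a)\Delta(a),
\end{equation}
where
\[
\Delta(a)=\int_a^b\Big[g(a)k\,\kappa+w\,(b-r)\big(g(a)\partial_Y\kappa+\partial_r\kappa\big)\Big]dr .
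\]
For $r$ between $a$ and $b$, set
\[
y(r)=Y-G(r),\qquad x(r)=\frac{\Phi(r)}{y(r)},\qquad q(r)=\frac{w\,(b-r)}{y(r)} .
\]
Note that $y(a)=w$ and $q(a)=k$. We have
\[
\kappa=\frac{(1+x)e^{-x}}y,\qquad\partial_Y\kappa=\frac{(x^2-x-1)e^{-x}}{y^2},\qquad\partial_r\kappa=-g(r)\,\partial_Y\kappa-\varphi(r)\frac{xe^{-x}}{y^2}.
\]
Therefore
\begin{equation}\label{eq:Delta}
\Delta(a)=\int_a^b\frac{e^{-x}}y\Big[g(a)(k-q)(1+x)+qB\Big]dr,
\end{equation}
with
\[
B(r)=g(r)+\big(g(r)-\varphi(r)\big)x-\big(g(r)-g(a)\big)x^2 .
\]

\emph{Step 3: $\Delta(a)>0$ if $k<0$.}
For $b<r<a$ we have $y\ge w$, hence $k<q<0$. Also $B\ge0$, because $\varphi(r)\le g(r)\le g(a)$. The integrand in \eqref{eq:Delta} is thus negative. Since $b<a$, the integral is positive.

\emph{Step 4: $\Delta(a)>0$ if $k>0$.}
For $a<r<b$, Step 1 gives $y(r)>G(b)-G(r)\ge(b-r)g(r)$. Hence
\[
q'=\frac w{y^2}\big((b-r)g(r)-y\big)<0,
\]
and $0<q<k$. The first term in \eqref{eq:Delta} is therefore positive, and it remains to show that
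\begin{equation}\label{eq:remain}
\int_a^b\frac{e^{-x}}y\,qB\,dr\ge0 .
\end{equation}
If $\varphi\equiv0$, then $x=0$ and $B=g$, so this is clear. Otherwise $\varphi>0$ on $(0,\infty)$ by concavity, and $h:=x(a)>0$. We have
\[
\frac{g(a)}{g(r)}\ \ge\ \frac ar\ \ge\ \frac{\Phi(a)}{\Phi(r)}\ \ge\ \frac{h(1+x)}{x(1+h)} .
\]
The first inequality holds because $g$ is concave and non-negative on $[0,\ell)$. The second holds because $\Phi$ is convex and $\Phi(0)=0$. The third holds because $\Phi(1+x)/x=\Phi+y$ has derivative $\varphi-g\le0$. It follows that
\[
B\ge g(r)\Big(1-x^2+\frac{hx(1+x)}{1+h}\Big)=g(r)(1+x)\,\frac{1+h-x}{1+h}.
\]
Now $x'=(\varphi+xg)/y>0$. Thus $\psi=(x-h)e^{-x}$ is non-negative on $[a,b]$ and vanishes at $a$, and
\[
\frac{e^{-x}}y\,qB\ \ge\ \frac{\rho\,\psi'}{1+h},\qquad\text{where}\quad\rho=q\,\frac{g\,(1+x)}{\varphi+xg}=q\Big(1+\frac{\theta(c-\varphi)}{\varphi+xg}\Big).
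\]
The function $\rho$ is a product of two non-negative non-increasing functions, and $\rho(b)=0$. So $\int_a^b\rho\,\psi'\,dr=-\int_a^b\psi\,d\rho\ge0$, which proves \eqref{eq:remain}.

\emph{Step 5: conclusion.}
If $k(a)=0$ then $\Delta(a)=0$. Integrating \eqref{eq:diss} gives
\[
J(g,\ell)=\cL(0)+\int_0^\ell F(a)\Delta(a)\,da\ge0 .
\]
In case of equality $k\equiv0$, so that $\Lambda=k'-gFk=0$ on $(0,\ell)$. Then $w$ is constant on $[0,\ell]$ by \eqref{eq:w}, and so is $F=1/w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

\begin{lemma}\label{lem:positive}
Under Assumption~\ref{as:concave}, $\cD\ge0$ on $\cC$. Suppose moreover that $g$ is non-constant with positive probability. If $F\in\cC$ and $\int_\R\cD[F(s+\cdot)]\,ds=0$, then $F$ is constant.
\end{lemma}

\begin{proof}
Condition on $(\varphi,c)$. By the mixture representation of the law of $\zeta$, it suffices to consider $\zeta=0$, $\zeta=\infty$, and $\zeta$ uniform on $(0,L)$. Let $g_\zeta$ be the profile \eqref{eq:gzeta}, and index the associated functions by $\zeta$.

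If $\zeta=0$, then $z=0$ and $\cD_{g}=0$. For the other cases, write $\varphi'(r)=\nu((r,\infty))$ with $\nu=-\varphi''\ge0$. Note that $\int\ell\,\nu(d\ell)\le1$, and that $\varphi>0$ on $(0,\infty)$ if $\nu\neq0$. If $\zeta=\infty$, then $z=\int k_\ell\,\nu(d\ell)$, and so
\begin{equation}\label{eq:D1}
\cD_\varphi[F]=\int J(\varphi,\ell)\,\nu(d\ell).
\end{equation}

Let $0<\zeta<\infty$. By \eqref{eq:pert}, $w_\zeta(a)$ is Lipschitz in $\zeta$, and for $\zeta>a$,
\[
\partial_\zeta w_\zeta(a)=(c-\varphi(\zeta))\,\Lambda_\zeta(\zeta)\,v_\zeta(a,\zeta).
\]
The atom of $g_\zeta(dr)$ at $\zeta$ therefore contributes $-\partial_\zeta w_\zeta(a)$ to $z_\zeta(a)$. Also $z_\zeta=0$ on $[\zeta,\infty)$, and $G_\zeta=\Phi$ on $[0,\zeta]$. Hence
\begin{equation}\label{eq:D2}
\cD_{g_\zeta}[F]=\int J(g_\zeta,\min(\ell,\zeta))\,\nu(d\ell)+\int_0^\zeta\omega(\Phi,w_\zeta)\,(Fw_\zeta-1)\,\partial_\zeta w_\zeta\,da .
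\end{equation}
We average the last term over $\zeta\in(0,L)$. Since $w_a(a)=w_0(a)$, the result is
\[
\frac1L\int_0^L\int_{w_0(a)}^{w_L(a)}\omega(\Phi(a),y)\,(F(a)y-1)\,dy\,da .
\]
We evaluate the inner integral along another path. Let $g^\theta=(1-\theta)g_L+\theta c$, so that $w^\theta$ goes from $w_L$ to $w_0$ as $\theta$ goes from $0$ to $1$. For $r<L$ we have $c-\varphi(r)=g_L((r,L])$. So \eqref{eq:pert} gives
\[
\partial_\theta w^\theta(a)=-\int_a^L(c-\varphi(r))\,\Lambda^\theta(r)\,v^\theta(a,r)\,dr=\int_{(0,L]}k^\theta_\ell(a)\,g_L(d\ell).
\]
With the substitution $y=w^\theta(a)$, the average of the last term of \eqref{eq:D2} becomes
\begin{equation}\label{eq:D3}
\frac1L\int_0^1\int_{(0,L]}J(g^\theta,\ell)\,g_L(d\ell)\,d\theta .
\end{equation}

Lemma~\ref{lem:cohort} applies to the terms $J$ in \eqref{eq:D1} and \eqref{eq:D2}, and to those in \eqref{eq:D3} with $\theta>0$. Thus $\cD[F]\ge0$. If $F$ is not constant on any interval $[0,\ell]$, all these terms are positive. In that case $\cD[F]>0$, provided that $g$ is non-constant with positive probability.

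Finally, let $\int_\R\cD[F(s+\cdot)]\,ds=0$. By continuity $\cD[F(s+\cdot)]=0$ for every $s$. So the continuous function $F$ is constant on a right neighbourhood of every point, and hence constant.
\end{proof}

If $F$ or $g$ is constant, a direct integration gives $S_g[F]\equiv1$. Theorem~\ref{thm:ineq} now follows from Lemmas~\ref{lem:identity} and~\ref{lem:positive}.

\section{Proofs for the endemic equilibrium}\label{sec:proofs}

\subsection{Persistence}
Let $F:\R\to[0,\beta]$ be measurable, and let $\tau=\int_{-\infty}^tF$. With $u=\int_s^tF$, we have
\[
e^{-\gamma_*u}\le V_g(s,t)\le e^{-\gamma_*(u-\beta t_*)^+/2}.
\]
Integrating in $u$ gives
\begin{equation}\label{eq:Mbounds}
\int_0^\tau e^{-\gamma_*u}\,du\le M_g[F](t)\le\beta t_*+\frac2{\gamma_*}.
\end{equation}

\begin{lemma}\label{lem:persist}
Let $R_0>\E[1/\gamma_*]$. Suppose that $F_n:\R\to[0,\beta]$ tend to $0$ locally uniformly, that $\int_{-\infty}^0F_n\to\infty$, and that $M[F_n](0)\to R_0$. Then $\liminf_nS[F_n](0)>1$.
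\end{lemma}

\begin{proof}
Let $X_n=M_g[F_n](0)-1/\gamma_*$. By \eqref{eq:Mbounds}, the $X_n$ are dominated by an integrable variable, and $X_n^-\to0$ a.s. Hence $\E[X_n^+]\to R_0-\E[1/\gamma_*]>0$. For every $a>0$,
\[
0\le\gamma_*M_g[F_n](0)-S_g[F_n](0)\le\int_{-a}^0F_n+(\gamma_*-g(a))\,M_g[F_n](0).
\]
So this difference tends to zero, a.s.\ and in $L^1$. Therefore $S[F_n](0)-1=\E[\gamma_*X_n^+]+o(1)$. If $\E[\gamma_*X_n^+]\to0$ along a subsequence, then $X_n^+\to0$ in probability along it, since $\gamma_*>0$ a.s. By domination $\E[X_n^+]\to0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entire}}
Let $F$ be an entire solution. Then $F\le\beta$ and $0\le S[F]\le M[F]\le R_0$. By Fubini's theorem $M[F]'=F(1-S[F])$, so that
\begin{equation}\label{eq:odeentire}
F'=\mu F\,(S[F]-1).
\end{equation}
In particular $F$ and $\log F$ are Lipschitz.

\emph{Step 1: $F$ is bounded away from zero.}
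We have $\int_{-\infty}^0F=\infty$. Otherwise $F(t)$ and $M[F](t)$ would both tend to $0$ as $t\to-\infty$, contrary to \eqref{eq:entire}. By Lemma~\ref{lem:persist}, applied to translates of $F$, there is $f>0$ such that $S[F](t)\ge1+f$ whenever $F(t)\le f$. If $F(t_0)<f$, then \eqref{eq:odeentire} gives $F<f$ and $F'\ge\mu fF$ on $(-\infty,t_0]$. This would make $F$ integrable at $-\infty$. So $F\in\cC$ for this $f$.

If $g$ is a.s.\ constant, then $M[F]=\E[1/\gamma_*]$, and $F$ is constant by \eqref{eq:entire}. We exclude this case from now on.

\emph{Step 2: closing up.}
Suppose that $t_n-s_n\to\infty$, and that $F(s_n+\cdot)$ and $F(t_n+\cdot)$ have the same limit $F_\infty$ in $\cC$. Let $F_n\in\cC$ be the function of period $t_n-s_n$ which equals $F$ on $[s_n+1,t_n]$ and satisfies
\[
F_n(s_n+t)=(1-t)F(t_n+t)+tF(s_n+t),\qquad0\le t\le1 .
\]
Then $F_n(s_n+\cdot)\to F_\infty$ in $\cC$. We claim that
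\begin{equation}\label{eq:closing}
\int_{s_n}^{t_n}\cD[F_n(s+\cdot)]\,ds\longrightarrow0 .
\end{equation}
By \eqref{eq:odeentire},
\[
\int_{s_n}^{t_n}(S[F]-1)\,dt=\frac1\mu\log\frac{F(t_n)}{F(s_n)}\longrightarrow0 .
\]
In view of Lemma~\ref{lem:identity}, it is enough to show that $\int_{s_n}^{t_n}(S[F_n]-S[F])\,dt\to0$.

Write both terms as expectations of double integrals of $g(t-s)F(s)V_g(s,t)$, with the respective inputs, and move the origin of time to $s_n$. The two integrands coincide for $s\ge1$. On the set $\{s<1,\ t>\max(s,0)\}$ they have the same pointwise limit, and they are bounded by $\beta g(t-s)e^{-fG(t-s)}$. The integral of this bound over that set is
\[
\beta\int_0^\infty(1+a)g(a)e^{-fG(a)}\,da=\frac\beta f\Big(1+\int_0^\infty e^{-fG(a)}\,da\Big).
\]
It has finite mean by \eqref{eq:int}. Dominated convergence proves \eqref{eq:closing}.

\emph{Step 3: $F(t)\to\fF_*$ as $t\to\pm\infty$.}
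The translates of $F$ are relatively compact in $\cC$. Let $F(u_n+\cdot)\to F_\infty$ with $|u_n|\to\infty$. Passing to a subsequence, we may assume that $(u_n)$ is monotone and that $|u_{n+1}-u_n|\to\infty$. Apply Step 2 with $\{s_n,t_n\}=\{u_n,u_{n+1}\}$. By periodicity, the integral in \eqref{eq:closing} may be taken over a period centred at $s_n$. Since $\cD$ is continuous and non-negative, Fatou's lemma gives $\int_\R\cD[F_\infty(s+\cdot)]\,ds=0$. By Lemma~\ref{lem:positive}, $F_\infty$ is constant. It satisfies \eqref{eq:entire} by dominated convergence, because $F(s)V_g(s,t)\le\beta e^{-fG(t-s)}$. Hence $F_\infty=\fF_*$.

\emph{Step 4: conclusion.}
By Step 3, we may apply Step 2 with $s_n=-n$ and $t_n=n$. Now $F_n\to F$ in $\cC$, and Fatou's lemma gives $\int_\R\cD[F(s+\cdot)]\,ds=0$. By Lemma~\ref{lem:positive}, $F$ is constant, so $F=\fF_*$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
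By \eqref{eq:ode}, $\fF$ and $\log\fF$ are Lipschitz on $\R_+$. If $\int_0^\infty\fF<\infty$, it follows that $\fF(t)\to0$. If $\int_0^\infty\fF=\infty$, then $m_0(t)$ and $s_0(t)$ tend to $0$, because $g_0(\infty)>0$. In the proofs of (i) and (ii) we may assume that we are in the second case.

(i) By \eqref{eq:Mbounds}, $\liminf_{t\to\infty}M[\fF](t)\ge\E[1/\gamma_*]\ge R_0$. So $\fF(t)\to0$ by \eqref{eq:M}.

(ii) By Lemma~\ref{lem:persist} and \eqref{eq:M}, there are $\varepsilon,T>0$ such that $S[\fF](t)\ge1$ whenever $t\ge T$ and $\fF(t)\le\varepsilon$. At such times $\fF'\ge0$, by \eqref{eq:ode} and \eqref{eq:S}. Hence $f:=\inf_{\R_+}\fF>0$. Every sequence tending to infinity has a subsequence $(t_n)$ along which $\fF(t_n+\cdot)$ converges locally uniformly. The limit is an entire solution, by \eqref{eq:M} and dominated convergence with the bound $\beta e^{-fG}$. By Theorem~\ref{thm:entire} it equals $\fF_*$. Thus $\fF(t)\to\fF_*$. The same bound gives $S[\fF](t)\to S[\fF_*]=1$, so $\fS(t)\to1/R_0$ by \eqref{eq:S}.

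(iii) Here $R_0>\E[1/\gamma_*]$, so it is enough to exclude $\int_0^\infty\fF<\infty$. By \eqref{eq:S} and \eqref{eq:M},
\[
R_0\fS-1=(R_0s_0-m_0)+\big(S[\fF]-M[\fF]/R_0\big)-\fF/\beta .
\]
If $\fF$ were integrable, the right side would converge to
\[
\int\big(R_0g_0(\infty)-1\big)e^{-\int_0^\infty g_0\fF}\,\pi_0(dg_0)+\E\Big[\Big(\gamma_*-\frac1{R_0}\Big)\int_0^\infty\fF(s)V_g(s,\infty)\,ds\Big]>0 .
\]
By \eqref{eq:ode}, $\fF$ would then be eventually increasing, a contradiction.

(iv) Suppose the claim is false. Then there are $\varepsilon\in(0,\fF_*)$ and initial conditions $\pi_0^n\to\pi_*$ whose solutions $\fF^n$ leave $(\fF_*-\varepsilon,\fF_*+\varepsilon)$, at first exit times $t_n$. By continuous dependence, $t_n\to\infty$. For each $T>0$ we have $\fF^n\ge(\fF_*-\varepsilon)e^{-\mu T}$ on $[0,t_n+T]$. Together with the convergence in total variation, this gives $m_0^n(t_n+t)\to0$ for each $t$. As in (ii), a subsequence of $\fF^n(t_n+\cdot)$ converges to an entire solution $F$. It satisfies $|F(0)-\fF_*|=\varepsilon$, contrary to Theorem~\ref{thm:entire}. \qed

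\subsection{Proof of Theorem~\ref{thm:periodic}}
We use a Lyapunov--Schmidt reduction. It suffices to find $\mu>0$ and a non-constant continuous periodic $F>0$ such that $F/\mu+M[F]$ is constant. Indeed, we may then call this constant $R_0$ and put $\beta=\mu R_0$, and $R_0>1/\gamma_*$ by \eqref{eq:Mbounds}.

We look for $F(t)=x(1+u(\xi t))$, where $x,\xi>0$ and $u$ is continuous and $2\pi$-periodic, with supremum norm $\|u\|\le1/2$. Let $P=e^{-xG}$. Then
\begin{align*}
\frac1xM[F](t/\xi)&=\int_0^\infty\big(1+u(t-\xi a)\big)P(a)\exp\Big(-x\int_0^ag(a-s)u(t-\xi s)\,ds\Big)da\\
&=\int_0^\infty P+\int_0^\infty D(s)\,u(t-\xi s)\,ds+Q(\xi,u)(t),
\end{align*}
where $D(s)=P(s)-x\int_0^\infty g(r)P(r+s)\,dr$. Since $P$ decays exponentially, $D$ is integrable and the remainder $Q$ is continuous in $(\xi,u)$. Moreover $Q(\xi,0)=0$ and
\begin{equation}\label{eq:Q}
\|Q(\xi,u)-Q(\xi,\tilde u)\|\le C_x\,(\|u\|+\|\tilde u\|)\,\|u-\tilde u\| .
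\end{equation}

\emph{Step 1: the linear part.}
We have $D(0)=0$, and an integration by parts gives
\[
D'(s)=x\int_0^\ell g'(r)\big[P(r+s)-P(s)\indic{s>r}\big]dr .
\]
So $\widehat D(\xi)=\int_0^\infty e^{-i\xi s}D(s)\,ds$ satisfies
\[
i\xi\widehat D(\xi)=x\int_0^\ell g'(r)(1-e^{-i\xi r})\int_0^\infty P(r+s)e^{-i\xi s}\,ds\,dr .
\]
Since $P'=-xgP$ and $gP$ has total variation at most $2$, we have $i\xi\int_0^\infty P(r+s)e^{-i\xi s}\,ds=1+O(x)$ as $x\to0$, uniformly in $r\le\ell$ and $\xi\ge1$. Let $A=g(\ell)-g(0)>0$. Then, uniformly in $\xi\ge1$,
\[
\chi(\xi):=\frac{\xi^2\widehat D(\xi)}{xA}=-1+\frac1A\int_0^\ell g'(r)e^{-i\xi r}\,dr+O(x).
\]
As $\xi\to\infty$ the last integral tends to $0$, and its imaginary part is
\[
\xi^{-1}\big(g'(\ell-)\cos\xi\ell-g'(0+)+o(1)\big).
\]
Take $\xi_1=2n\pi/\ell$ and $\xi_2=(2n+1)\pi/\ell$ with $n$ large, and then fix $x$ small. We obtain
\begin{equation}\label{eq:chi}
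\operatorname{Im}\chi(\xi_1)>0>\operatorname{Im}\chi(\xi_2),\qquad|\chi+1|\le\tfrac15\ \text{ on }[\xi_1,\infty).
\end{equation}

\emph{Step 2: the reduction.}
For $(\sigma,\xi)$ in the rectangle $[\frac12,\frac32]\times[\xi_1,\xi_2]$, define $\mu$ by $1/\mu=\sigma xA/\xi^2$. The condition to be satisfied is that
\begin{equation}\label{eq:LS}
Tu+\frac{\xi^2}{xA}\,Q(\xi,u)\quad\text{is constant},
\end{equation}
where $T$ is $\sigma$ times the identity plus a compact convolution operator. The operator $T$ is norm continuous in $(\sigma,\xi)$. It multiplies $e^{ijt}$ by $\sigma+\chi(j\xi)/j^2$ for $j\ge1$.

Let $X$ be the space of real continuous $2\pi$-periodic functions whose Fourier coefficients of orders $0$ and $\pm1$ vanish. By \eqref{eq:chi}, the multipliers with $j\ge2$ are non-zero. By the Fredholm alternative $T$ is invertible on $X$, and its inverse is bounded uniformly on the rectangle. Put $u=\varepsilon\cos t+u_2$ with $u_2\in X$. For small $\varepsilon>0$, \eqref{eq:Q} and the contraction principle solve the projection of \eqref{eq:LS} on $X$. The solution $u_2$ is $O(\varepsilon^2)$, and is continuous in $(\sigma,\xi)$.

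It remains to annihilate the first Fourier coefficient. After division by $\varepsilon/2$, this condition reads
\[
\sigma+\chi(\xi)+O(\varepsilon)=0,
\]
where the left side is continuous on the rectangle. By \eqref{eq:chi}, for small $\varepsilon$ its real part is negative for $\sigma=\frac12$ and positive for $\sigma=\frac32$. Its imaginary part is positive for $\xi=\xi_1$ and negative for $\xi=\xi_2$. By the Poincar\'e--Miranda theorem it has a zero. The corresponding $F$ is positive, periodic and non-constant. \qed

\end{document}
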